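\documentclass{article}
\usepackage[letterpaper,top=3cm,bottom=3.25cm,left=2.75cm,right=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Optimal Binary Polarization Kernels of Dimension 17}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest exponent of a binary polarization kernel of dimension $17$ is shown to be
$\frac1{17}\log_{17}(2^{30}\cdot 27)=0.50016\ldots$. It is attained by a non-linear kernel, whereas every linear kernel of this dimension has exponent below $1/2$. Optimal exponents were previously known only in dimensions up to $16$. The upper bound combines a strengthening of the linear programming bound for code decompositions with counting arguments near the complement of a codeword. All the calculations can be checked by hand.
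\end{abstract}

\section{Introduction}

Arikan's polar codes \cite{Arikan} achieve the symmetric capacity of binary memoryless channels by applying a $2\times2$ kernel recursively. Their block error probability at length $N$ behaves roughly as $2^{-N^{1/2}}$ \cite{ArikanTelatar}. Korada \textit{et al.} \cite{Korada} showed that for a linear kernel $g$ of dimension $\ell$ the power $1/2$ is replaced by an exponent $E(g)$, which depends only on the partial distances of $g$. Mori and Tanaka \cite{Mori} extended this to non-linear kernels. Let $E_\ell$ be the largest exponent of a binary kernel of dimension $\ell$, linear or not.

Presman \textit{et al.} \cite{Presman} constructed kernels from code decompositions and derived a linear programming (LP) upper bound on $E_\ell$. Their non-linear kernels of dimensions $14$, $15$ and $16$ meet this bound. Lin \textit{et al.} \cite{Lin} determined $E_\ell$ for all $\ell\le16$ except $\ell=12$, where two values remain possible. For larger dimensions only bounds were available. In dimension $17$ they were
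\[
0.49361\le E_{17}\le 0.50447 .
\]
The upper bound is from \cite{Presman}. The lower bound comes from Trofimiuk's computer search \cite{Trof21}, which, like its refinement \cite{Trof23}, is confined to linear kernels.

In this paper we prove that
\[
E_{17}=\tfrac1{17}\log_{17}\left(2^{30}\cdot 27\right)=0.50016\ldots,
\]
and that no linear kernel of dimension $17$ reaches $1/2$. Thus the two conclusions of \cite{Presman}, the exact optimum and the strict advantage of non-linear kernels, extend to a dimension in which the LP bound of \cite{Presman} is not tight.

The optimal kernel is obtained by adding a parity bit to the kernel of dimension $16$ in \cite{Presman}. The work lies in the upper bound, which has two ingredients. First, the LP bound of \cite{Presman} requires the dual distance distribution of each level of the decomposition to be non-negative, as in Delsarte's method \cite{Delsarte}. We also use the fact that these distributions are monotone from level to level. For linear kernels this is just the inclusion of the dual codes. Second, we count the codewords that lie close to the complement of a given codeword. Best \textit{et al.} \cite{Best} used constraints of this type for single codes, and here they are applied to three levels of a decomposition at once.

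The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and collects known bounds. Section~\ref{sec:bounds} proves the monotonicity, excludes several decompositions of length $17$, and deduces the upper bound. Section~\ref{sec:design} gives the matching kernel and treats linear kernels. Section~\ref{sec:summary} states what remains open. The polynomials used in the proofs are tabulated in the appendix.

\section{Preliminaries}\label{sec:prelim}

A kernel of dimension $\ell$ is a bijection $g:\{0,1\}^\ell\to\{0,1\}^\ell$. We write $d_H$ for the Hamming distance.

\begin{definition}
For $0\le k\le\ell$, a \emph{sub-code of level $k$} is the set of $2^k$ outputs of $g$ obtained by fixing the first $\ell-k$ inputs. The sub-code of level $k$ that contains $\mathbf x$ is denoted by $C_k(\mathbf x)$. For $k\ge1$, each sub-code of level $k$ consists of two sub-codes of level $k-1$, called its \emph{halves}. The \emph{partial distance} $d_k$ is the least distance between two words in different halves of a sub-code of level $k$. The \emph{partial distance sequence} of $g$ is $(d_\ell,\ldots,d_1)$, and $g$ is \emph{ordered} if $d_\ell\le\dots\le d_1$.
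\end{definition}

In the notation of \cite{Presman}, $d_k=D_{min}^{(\ell-k)}$. The exponent of $g$ is
\[
E(g)=\frac1\ell\log_\ell P(g),\qquad P(g)=d_1d_2\cdots d_\ell .
\]
If $d_1\ge2$, then $g$ polarizes and $E(g)$ is its rate of polarization \cite{Mori}, \cite[Propositions 1 and 2]{Presman}. Repeated use of \cite[Lemma 1]{Presman} gives the following.

\begin{lemma}[\cite{Presman}]\label{lem:order}
The inputs of any kernel can be permuted so that it becomes ordered and its exponent does not decrease.
\end{lemma}

In an ordered kernel, every sub-code of level $k$ has minimum distance at least $d_k$. The next lemma collects standard consequences (cf.\ \cite{Korada,Lin}).

\begin{lemma}\label{lem:basic}
Let $g$ be an ordered kernel of dimension $17$.
\begin{enumerate}
\item[(i)] The sequence $(d_{17},\ldots,d_3)$ is bounded termwise by $(1,2,2,2,2,3,4,4,5,6,6,7,8,8,9)$.
\item[(ii)] We have $2d_2+d_1\le34$ and $4d_3+2d_2+d_1\le68$. Suppose that equality holds in the first (respectively, second) inequality, and let $k=2$ (respectively, $k=3$). Then every coordinate is balanced on every sub-code of level $k$, and for $i\le k$ any two words in different halves of a sub-code of level $i$ are at distance exactly $d_i$.
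\item[(iii)] If $d_{16}=2$, then $d_1,\ldots,d_{16}$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the table in \cite{Best}, a binary code of length $17$ and minimum distance at least $3,4,\ldots,10$ has fewer than $2^{13},2^{12},2^{10},2^9,2^7,2^6,2^4,2^3$ words, respectively. Also $d_{17}=1$.

(ii) Sum the distances over the unordered pairs in a sub-code of level $k$. Each coordinate contributes at most $4^{k-1}$, with equality only if it is balanced. The sum is at least $2d_1+4d_2$ for $k=2$, and at least $4d_1+8d_2+16d_3$ for $k=3$.

(iii) Neither half of $\{0,1\}^{17}$ contains two adjacent words, so the halves are the two parity classes.
\end{proof}

\section{Upper Bounds on the Optimal Exponent}\label{sec:bounds}

\subsection{Dual distributions of a decomposition}

Let $K_j(w)=\sum_m(-1)^m\binom wm\binom{\ell-w}{j-m}$ be the Krawtchouk polynomials. Let $A_i^{(k)}(\mathbf x)$ be the number of words of $C_k(\mathbf x)$ at distance $i$ from $\mathbf x$, and let $A_i^{(k)}$ be its average over all $\mathbf x\in\{0,1\}^\ell$. The \emph{dual distribution} of level $k$ is
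\[
B^{(k)}_w=2^{-k}\sum_{i=0}^{\ell}A^{(k)}_iK_w(i),\qquad 0\le w\le \ell .
\]

\begin{proposition}\label{prop:mono}
For every kernel, $B_0^{(k)}=1$ and $0\le B_w^{(k+1)}\le B_w^{(k)}$ for all $w$ and all $k<\ell$.
\end{proposition}

\begin{proof}
For a code $C$ put $\beta_C(\mathbf z)=|C|^{-1}\sum_{\mathbf c\in C}(-1)^{\mathbf z\cdot\mathbf c}$. The sum of $(-1)^{\mathbf z\cdot(\mathbf c+\mathbf c')}$ over all $\mathbf z$ of weight $w$ is $K_w(d_H(\mathbf c,\mathbf c'))$. Hence $B_w^{(k)}$ is the average, over the sub-codes $C$ of level $k$, of the sum of $\beta_C(\mathbf z)^2$ over all $\mathbf z$ of weight $w$. If $C$ has halves $C'$ and $C''$, then $\beta_C=(\beta_{C'}+\beta_{C''})/2$, so $\beta_C^2\le(\beta_{C'}^2+\beta_{C''}^2)/2$.
\end{proof}

For the rest of this section, $g$ is an ordered kernel of dimension $17$. We use two standard identities \cite[Chapter 5]{MS}:
\[
\sum_wB_w^{(k)}K_j(w)=2^{17-k}A^{(k)}_j,\qquad K_{17-j}(w)=(-1)^wK_j(w).
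\]
Let $F(w)$ equal $\sum_jp_jK_j(w)$ for even $w$ and $\sum_jq_jK_j(w)$ for odd $w$. The two identities give
\begin{equation}\label{eq:pair}
\sum_{w=0}^{17}B^{(k)}_wF(w)=2^{16-k}\sum_j\left[(p_j+q_j)A_j^{(k)}+(p_j-q_j)A^{(k)}_{17-j}\right].
\end{equation}
In the same way,
\begin{equation}\label{eq:pairdual}
\sum_{i=0}^{17}A^{(k)}_iF(i)=2^{k-1}\sum_j\left[(p_j+q_j)B_j^{(k)}+(p_j-q_j)B^{(k)}_{17-j}\right].
\end{equation}
The appendix lists eight such functions $F_1,\ldots,F_8$ with their coefficients and values. When we apply (\ref{eq:pair}) and (\ref{eq:pairdual}), we use $A_0^{(k)}=1$ and $A_j^{(k)}=0$ for $0<j<d_k$ without further comment.

\subsection{Decompositions with large last partial distances}

\begin{lemma}\label{lem:tail}
\textup{(i)} The triple $(d_3,d_2,d_1)$ is not $(9,9,14)$. \textup{(ii)} If $d_5\ge8$, then $(d_2,d_1)\ne(10,14)$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:basic}(ii), three words taken from three different sub-codes of level $1$ inside one sub-code of level $3$ would be at mutual distance $9$. But the three distances among three binary words have an even sum.

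(ii) Suppose that $(d_2,d_1)=(10,14)$. Let $Q=\{\mathbf x,\mathbf x',\mathbf y,\mathbf y'\}$ be a sub-code of level $2$ with halves $\{\mathbf x,\mathbf x'\}$ and $\{\mathbf y,\mathbf y'\}$. By Lemma~\ref{lem:basic}(ii), distances within a half equal $14$, distances between the halves equal $10$, and all coordinates are balanced on $Q$. So $\mathbf x$ and $\mathbf x'$ agree on a set $S$ of three coordinates, and $\mathbf y$ and $\mathbf y'$ both take the opposite values on $S$.

Let $\mathbf z$ be one of the $28$ words of $C_5(\mathbf x)\setminus Q$, and let it differ from $\mathbf x$ in $s$ coordinates of $S$. Then
\[
d_H(\mathbf z,\mathbf x)+d_H(\mathbf z,\mathbf x')=14+2s,\qquad d_H(\mathbf z,\mathbf y)+d_H(\mathbf z,\mathbf y')=20-2s .
\]
All four distances are at least $8$, so they are $8,8,8,10$ or $8,8,9,9$ in some order. We have $K_2(0)=136$, $K_2(8)=K_2(9)=-8$, $K_2(10)=-4$ and $K_2(14)=52$. Therefore
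\[
\sum_{\mathbf c\in Q}\ \sum_{\mathbf z\in C_5(\mathbf x)}K_2(d_H(\mathbf c,\mathbf z))\le4(136+52-8)-28\cdot28<0 .
\]
Summing over all $Q$ gives $B_2^{(5)}<0$, contrary to Proposition~\ref{prop:mono}.
\end{proof}

The next proposition excludes, in particular, the sequence that gives the upper bound $0.50447$ in \cite{Presman}.

\begin{proposition}\label{prop:antipodal}
Suppose that $d_{12}\ge3$, $d_{11}\ge4$ and $d_9\ge5$. Then the sub-codes of level $1$ cannot all have distance $17$, and they cannot all have distance $16$.
\end{proposition}

\begin{proof}
Write $e_w=B_w^{(12)}$, $b_w=B_w^{(11)}$ and $c_w=B_w^{(9)}$, so that $0\le e_w\le b_w\le c_w$. Applying (\ref{eq:pair}) to $F_1$ at level $9$ gives
\begin{equation}\label{eq:F1}
c_3+c_4+c_{13}+c_{14}+5(c_1+c_2+c_{15}+c_{16})+15c_{17}=A_{14}^{(9)}+5A_{16}^{(9)} .
\end{equation}
Let $\mathbf x'$ be the other word of $C_1(\mathbf x)$.

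Suppose first that $d_H(\mathbf x,\mathbf x')=17$ for all $\mathbf x$. A word at distance $i$ from $\mathbf x$ is at distance $17-i$ from $\mathbf x'$. Hence, at levels $9$ and $11$, we have $A_{17}=1$ and $A_{14}=A_{15}=A_{16}=0$. By (\ref{eq:F1}), $b_{14}=b_{16}=0$. The function $F_5$ is non-negative except at $14$ and $16$, so $\sum_wb_wF_5(w)\ge F_5(0)=36$. By (\ref{eq:pair}) this sum equals $26$, a contradiction.

Suppose now that $d_H(\mathbf x,\mathbf x')=16$ for all $\mathbf x$. A word at distance $i$ from $\mathbf x$ is at distance at most $18-i$ from $\mathbf x'$. Hence $A_{17}=0$ and $A_{16}=1$ at levels $9$, $11$ and $12$, and also $A_{15}^{(11)}=A_{14}^{(9)}=0$. By (\ref{eq:F1}),
\begin{equation}\label{eq:five}
b_{13}+b_{14}+5b_{15}+5b_{16}+15b_{17}\le5 .
\end{equation}
By (\ref{eq:pair}), $\sum_wb_wF_2(w)=22+10A_{17}^{(11)}-6A_{16}^{(11)}=16$. This reads
\[
10+20b_1+11b_2+8b_3+3b_4+2b_5+b_{10}+b_{12}=2b_{13}+2b_{14}+8b_{15}+10b_{16}+20b_{17}.
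\]
By (\ref{eq:five}) the right-hand side is at most $10-2b_{15}-10b_{17}$. Therefore
\begin{equation}\label{eq:zeros}
b_w=e_w=0\qquad\text{for } w\in\{1,2,3,4,5,10,12,15,17\}.
\end{equation}
Next, (\ref{eq:pair}) gives $\sum_wb_wF_3(w)=48+22A_{17}^{(11)}-16A_{16}^{(11)}-3A_{15}^{(11)}=32$. By (\ref{eq:zeros}) this sum equals $42-b_9-10b_{16}$, so $b_9\le10$.

Finally, (\ref{eq:pair}) gives $\sum_we_wF_4(w)=8+4A_{17}^{(12)}+8A_{16}^{(12)}=16$. By (\ref{eq:zeros}) this sum is at least $28-e_9$, so $e_9\ge12$. This contradicts $e_9\le b_9$.
\end{proof}

\subsection{Decompositions with partial distances 5, 6 and 7}

We first need a bound on small set systems. Its coefficients are the ones that arise in Proposition~\ref{prop:567}.

\begin{lemma}\label{lem:packing}
Consider $j$ five-element subsets and $v$ four-element subsets of an $m$-element set, any two of which share at most one point. If $m=17$, then $j\le7$ and $86j+10v\le682$. If $m=15$, then $86j+10v\le520$. If $m=14$, then $86j+10v\le384$.
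\end{lemma}

\begin{proof}
Counting pairs of points gives
\begin{equation}\label{eq:pairs}
10j+6v\le\binom m2 .
\end{equation}
Let $r_p$ be the number of five-sets through the point $p$. Then $\sum_pr_p=5j$ and $\sum_pr_p^2\le5j+j(j-1)$. The sum of $r_p$ over the points of any of the four-sets is at most $j$. Since five-sets can be deleted, excluding one value of $j$ excludes all larger values.

For $m=17$ we have $0\le\sum_p(r_p-2)(r_p-3)\le j^2-21j+102$, which excludes $j=8$. If $j=7$, the sum is at most $4$, so no point has $r_p=0$ and at most two points have $r_p=1$. Every four-set contains a point with $r_p=1$, and such a point lies in at most $(16-4)/3=4$ four-sets. Thus $v\le8$ and $86j+10v\le682$. If $j\le6$, then (\ref{eq:pairs}) gives $86j+10v\le636$.

For $m=15$ we have $\sum_p(r_p-2)^2\le(j-6)(j-10)$, which excludes $j=7$. If $j=6$, then all $r_p=2$, so $v=0$ and $86j+10v=516$. If $j\le5$, then (\ref{eq:pairs}) gives $86j+10v\le520$.

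For $m=14$ we have $0\le\sum_p(r_p-1)(r_p-2)\le(j-4)(j-7)$, which excludes $j=5$. If $j=4$, then eight points have $r_p=1$ and six have $r_p=2$. The four-sets lie inside the eight points, so $6v\le28$ and $86j+10v\le384$. If $j\le3$, then (\ref{eq:pairs}) gives $86j+10v\le358$.
\end{proof}

\begin{proposition}\label{prop:567}
The inequalities $d_9\ge5$, $d_8\ge6$ and $d_6\ge7$ cannot all hold.
\end{proposition}

\begin{proof}
Suppose that they hold. For a word $\mathbf x$ put
\begin{gather*}
G_i=A_i^{(6)}(\mathbf x),\qquad a_i=A_i^{(8)}(\mathbf x),\qquad y_i=A_i^{(9)}(\mathbf x)-A_i^{(8)}(\mathbf x),\\
h=G_{12}+3G_{14}+6G_{16},\qquad Y=y_{13}+6y_{14}+8y_{15}+23y_{16}+41y_{17},\\
L=714+20a_{12}-10a_{13}+24a_{14}-158a_{15}-57a_{16}-709a_{17}-Y-106h .
\end{gather*}
A bar denotes the average over $\mathbf x$. We show that $\bar L\le0$, and then that $L\ge1$ for every $\mathbf x$.

\medskip\noindent\emph{The average of $L$.}
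Write $u_w=B_w^{(8)}$ and $\delta_w=B_w^{(8)}-B_w^{(9)}$. By Proposition~\ref{prop:mono}, $\delta_0=0$ and $0\le\delta_w\le u_w\le B_w^{(6)}$. Applying (\ref{eq:pair}) to $F_8$ at level $8$ gives
\begin{equation}\label{eq:F8}
\sum_wu_wF_8(w)=1760-20\bar a_{12}+11\bar a_{13}-18\bar a_{14}+166\bar a_{15}+80\bar a_{16}+750\bar a_{17}.
\end{equation}
Since $F_8(0)=2037$, it follows that
\begin{multline}\label{eq:ineq1}
277+20\bar a_{12}-11\bar a_{13}+18\bar a_{14}-166\bar a_{15}-80\bar a_{16}-750\bar a_{17}\\
\le202u_{15}+197u_{16}+1212u_{17}-1212u_1-552u_2-202u_3-84.5u_4 .
\end{multline}
Now apply (\ref{eq:pair}) to $F_7$ at levels $8$ and $9$, and subtract. Since $256A_i^{(8)}-128A_i^{(9)}=128(\bar a_i-\bar y_i)$, we obtain
\begin{equation}\label{eq:F7}
\sum_w\delta_wF_7(w)=13+\bar a_{13}+6\bar a_{14}+8\bar a_{15}+23\bar a_{16}+41\bar a_{17}-\bar Y .
\end{equation}
The left-hand side of (\ref{eq:F7}) is at most $24u_1+36u_2+5u_3+7.5u_4+10u_{15}+15u_{16}+40u_{17}$. Adding this bound to (\ref{eq:ineq1}) gives
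\begin{equation}\label{eq:ineq2}
\bar L-424+106\bar h\le212(u_{15}+u_{16})+1252u_{17}\le212\left(B_{15}^{(6)}+B_{16}^{(6)}+7B_{17}^{(6)}\right).
\end{equation}
Finally, applying (\ref{eq:pairdual}) to $F_6$ at level $6$ gives
\[
10+\bar h=14+14B_{17}^{(6)}+2\left(B_1^{(6)}+B_2^{(6)}+B_{15}^{(6)}+B_{16}^{(6)}\right).
\]
So the right-hand side of (\ref{eq:ineq2}) is at most $106(\bar h-4)$. Hence $\bar L\le0$.

\medskip\noindent\emph{The value of $L$ at a word.}
Fix $\mathbf x$, and represent each word of $C_9(\mathbf x)$ by the set of coordinates in which it agrees with $\mathbf x$. A word at distance $i$ from $\mathbf x$ becomes a set of size $17-i$, and the distance between two words is the size of the symmetric difference of their sets. Call a set \emph{inner} if its word lies in $C_8(\mathbf x)$, \emph{outer} if it does not, and \emph{central} if its word lies in $C_6(\mathbf x)$. Central sets are inner. The hypotheses give three rules:
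\begin{itemize}
\item any two sets are at distance at least $5$;
\item two inner sets, or two outer sets, are at distance at least $6$;
\item two central sets are at distance at least $7$.
\end{itemize}
In particular, at most one set has size at most $2$, and at most one central set has size at most $3$.

We first bound $Y$, which counts outer sets of size at most $4$ with weights. Outer four-sets share at most one point pairwise, so at most $f(m)=\lfloor\frac m4\lfloor\frac{m-1}3\rfloor\rfloor$ of them fit on $m$ points. If $\emptyset$ is outer, there is no other set of size at most $4$, and $Y=41$. If there is an outer singleton, there is no other outer set of size at most $4$, and $Y=23$. If there is an outer pair, there is no outer triple and the outer four-sets avoid the pair, so $Y\le8+f(15)=23$. Otherwise there are $s$ outer triples. They are pairwise disjoint and the outer four-sets avoid them, so $Y\le6s+f(17-3s)$. For $s=0,\ldots,5$ this bound is $21,20,20,22,25,30$. Thus $Y\le30$ unless $\emptyset$ is outer.

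Put $j=G_{12}$ and $v=a_{13}$. The $j$ central five-sets and the $v$ inner four-sets share at most one point pairwise, so Lemma~\ref{lem:packing} applies to them. Since $a_{12}\ge j$,
\[
L\ge714-(86j+10v)+24a_{14}-158a_{15}-57a_{16}-709a_{17}-318G_{14}-636G_{16}-Y .
\]
There are five cases.
\begin{enumerate}
\item \emph{The empty set is inner.} There is no other set of size at most $4$ and no inner five-set. Hence $L=714-709=5$.

\item \emph{There is an inner singleton.} There is no other set of size at most $3$, and $v=0$. The outer four-sets avoid the singleton, so $Y\le f(16)=20$. If the singleton is central, then $j=0$ and $L\ge714-57-636-20=1$. Otherwise $G_{16}=0$ and $L\ge714-86\cdot7-57-20=35$.

\item \emph{There is an inner pair.} There is no inner triple, and the inner four-sets and five-sets avoid the pair. Lemma~\ref{lem:packing} with $m=15$ gives $L\ge714-520-158-30=6$.

\item \emph{No inner set has size at most $2$, and there is a central triple.} The inner four-sets, the central five-sets and the outer triples avoid this triple, and $\emptyset$ is not outer. So $s\le4$ and $Y\le25$. Lemma~\ref{lem:packing} with $m=14$ gives $L\ge714-384+24-318-25=11$.

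\item \emph{None of the above holds.} Then $a_{15}=a_{16}=a_{17}=G_{14}=G_{16}=0$. If $\emptyset$ is outer, then $v=0$ and $L\ge714-86\cdot7-41=71$. Otherwise Lemma~\ref{lem:packing} with $m=17$ gives $L\ge714-682-30=2$.
\end{enumerate}
Thus $L\ge1$ for every $\mathbf x$, which contradicts $\bar L\le0$.
\end{proof}

\subsection{The bound for dimension 17}

\begin{proposition}\label{prop:upper}
An ordered kernel $g$ of dimension $17$ with $E(g)\ge1/2$ has the partial distance sequence
\begin{equation}\label{eq:profile}
(1,2,2,2,2,2,4,4,4,6,6,6,8,8,8,8,16).
\end{equation}
\end{proposition}

\begin{proof}
The product of the entries of (\ref{eq:profile}) is $P_0=2^{30}\cdot27$. By hypothesis,
\[
P(g)\ge17^{17/2}>2.876\cdot10^{10}>0.99P_0 .
\]

Suppose first that $d_{16}=2$. By Lemma~\ref{lem:basic}, $d_1,\ldots,d_{16}$ are even, $d_1d_2\le140$, and each of $d_3,\ldots,d_{16}$ is at most the corresponding entry of (\ref{eq:profile}). If one of them is smaller, then $P(g)\le\frac34\cdot\frac{140}{128}P_0<0.99P_0$. So they all agree with (\ref{eq:profile}), and $d_1d_2>0.99\cdot128$. This leaves $(d_2,d_1)=(8,16)$ or $(10,14)$, and Lemma~\ref{lem:tail}(ii) excludes the second possibility.

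Suppose now that $d_{16}=1$. Put
\[
T=d_1d_2d_3,\qquad M_0=8\cdot8\cdot7\cdot6\cdot6\cdot5\cdot4\cdot4\cdot3=3870720,\qquad R=d_4d_5\cdots d_{12}/M_0 .
\]
The factors of $M_0$ are the bounds on $d_4,\ldots,d_{12}$ from Lemma~\ref{lem:basic}(i). We have $P(g)\le8M_0RT$ and $8M_0\cdot928<2.876\cdot10^{10}$. Hence
\begin{equation}\label{eq:RT}
RT>928 .
\end{equation}
We list the triples with $T>1082$, using Lemma~\ref{lem:basic} and $d_3\le d_2\le d_1\le17$. Always $d_1d_2\le144$, so $d_3\ge8$. If $d_3=8$, we need $d_1d_2\ge136$ and $2d_2+d_1\le34$. If $d_3=9$, we need $d_1d_2\ge121$ and $2d_2+d_1\le32$. The solutions are
\begin{equation}\label{eq:tails}
(d_3,d_2,d_1)\in\{(8,8,17),\ (8,9,16),\ (8,10,14),\ (9,9,14)\}.
\end{equation}
In particular $T\le1152$, and (\ref{eq:RT}) gives $R>4/5$. This forces $d_{12}=3$, $d_{11}=4$ and $d_9=5$.

By Proposition~\ref{prop:567}, $d_8\le5$ or $d_6\le6$, so $R\le6/7$. If also $d_5\le7$, then $R\le\frac67\cdot\frac78<\frac45$. Hence $d_5=8$. Moreover, (\ref{eq:RT}) now gives $T>1082$, so (\ref{eq:tails}) holds. Lemma~\ref{lem:tail} excludes the last two triples. For $(8,8,17)$, all sub-codes of level $1$ have distance $17$. For $(8,9,16)$, they all have distance $16$ by Lemma~\ref{lem:basic}(ii). Proposition~\ref{prop:antipodal} excludes both. So $d_{16}=1$ is impossible.
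\end{proof}

\section{Designing an Optimal Kernel}\label{sec:design}

Presman \textit{et al.} \cite[Section 4]{Presman} constructed a kernel $g_{16}$ of dimension $16$ from the chain formed by the single parity check, extended Hamming, Nordstrom--Robinson, first-order Reed--Muller and repetition codes. Its partial distance sequence is
\[
(1,2,2,2,2,4,4,4,6,6,6,8,8,8,8,16).
\]
We apply the usual parity extension. Define
\[
g_{17}(u_0,u_1,\ldots,u_{16})=(x_1,\ldots,x_{16},\ u_0+x_1+\dots+x_{16}),\qquad(x_1,\ldots,x_{16})=g_{16}(u_1,\ldots,u_{16}),
\]
with addition modulo $2$.

\begin{theorem}\label{thm:main}
The kernel $g_{17}$ is optimal, and
\[
E_{17}=E(g_{17})=\tfrac1{17}\log_{17}\left(2^{30}\cdot27\right)=0.50016\ldots.
\]
Every linear binary kernel of dimension $17$ has exponent less than $1/2$.
\end{theorem}

\begin{proof}
The map $g_{17}$ is a bijection, and the parity of its output is $u_0$. Two inputs with the same $u_0$ therefore have outputs at even distance, and this distance is at least the distance between the corresponding outputs of $g_{16}$. So the partial distance sequence of $g_{17}$ is termwise at least (\ref{eq:profile}), and $P(g_{17})\ge2^{30}\cdot27$. By Lemma~\ref{lem:order} and Proposition~\ref{prop:upper}, no kernel has a larger product.

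Suppose that a linear kernel has exponent at least $1/2$. Permuting inputs preserves linearity, so we may assume that it is ordered. It then has the sequence (\ref{eq:profile}). Thus $C_8(\mathbf 0)$ is a linear $[17,8,6]$ code containing a word of weight $16$. Deleting the coordinate in which this word is zero gives a linear $[16,8]$ code with minimum distance at least $5$ that contains the all-ones word.

Up to permutation of coordinates, there is only one linear binary $[16,8]$ code with minimum distance at least $5$ \cite{Yajima} (see also \cite{Betsumiya}). It is therefore the shortened $[17,9,5]$ quadratic residue code. The quadratic residue code contains the all-ones word and no word of weight $1$, so it has no word of weight $16$. Hence the shortened code does not contain the all-ones word, a contradiction.
\end{proof}

The least dimension in which the exponent can exceed $1/2$ is $14$ for general kernels and $15$ for linear kernels \cite{Lin}. Linear kernels with exponent above $1/2$ are also known for $\ell=16$ \cite{Korada} and for $18\le\ell\le27$ \cite{Trof21}. Theorem~\ref{thm:main} settles the one remaining dimension in this range.

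\begin{corollary}
Let $2\le\ell\le27$. Then $E_\ell>1/2$ if and only if $\ell\ge14$. A linear kernel of dimension $\ell$ with exponent above $1/2$ exists if and only if $\ell\ge15$ and $\ell\ne17$.
\end{corollary}

\section{Summary and Conclusions}\label{sec:summary}

We determined $E_{17}$ and showed that non-linearity is necessary to exceed Arikan's exponent in this dimension. The value of $E_{17}$ depends only on the kernel $g_{16}$, the ordering lemma, classical bounds on code sizes, and the calculations given here. The classification of $[16,8,5]$ codes is used only for the statement about linear kernels.

We did not determine $E_{12}$, which is now the only unknown value with $\ell\le17$. It equals $0.49605$ if the sequence $(1,2,2,2,2,4,4,4,6,6,6,12)$ is realized by a kernel, and $0.49210$ otherwise \cite{Presman,Lin}. The dimensions $\ell\ge18$ also remain open. Proposition~\ref{prop:mono} holds in every dimension, and its inequalities are linear in the distance distributions, so they can be added to the linear program of \cite{Presman}.

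\section*{Appendix}

Put $t=17-2w$. The Krawtchouk polynomials of length $17$ satisfy $K_0=1$, $K_1=t$ and
\[
t^2=2K_2+17,\quad t^3=6K_3+49K_1,\quad t^4=24K_4+188K_2+833,\quad t^5=120K_5+900K_3+3841K_1 .
\]
Table~\ref{tbl:poly} defines $F_1,\ldots,F_8$. For $w$ of the stated parity, $F_m(w)$ is the listed polynomial divided by $N$. We set $F_5(w)=F_6(w)=0$ for odd $w$. The expansions in the table follow from the formulas above. After division by $N$, they are the coefficients $p_j$ (even $w$) and $q_j$ (odd $w$) in (\ref{eq:pair}) and (\ref{eq:pairdual}). Table~\ref{tbl:values} lists the values, which follow from the factorizations.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|r|l|}
\hline
 & $w$ & Polynomial & $N$ & Coefficients of $K_0,K_1,\ldots$\\
\hline
$F_1$ & even & $(t-5)(t-1)(t+3)(t+7)$ & 6144 & $360,120,120,24,24$\\
 & odd & $(t-7)(t-3)(t+1)(t+5)$ & 6144 & $360,-120,120,-24,24$\\
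\hline
$F_2$ & even & $(t-5)(t-1)(t+9)$ & 192 & $96,0,6,6$\\
 & odd & $(t-3)(t+1)(t+5)$ & 192 & $36,36,6,6$\\
\hline
$F_3$ & even & $(t-5)(t-1)(t+11)$ & 128 & $140,-12,10,6$\\
 & odd & $(t-3)(t+5)(t+9)$ & 128 & $52,52,22,6$\\
\hline
$F_4$ & even & $(t-1)(t+11)$ & 16 & $6,10,2$\\
 & odd & $(t-3)(t+5)$ & 16 & $2,2,2$\\
\hline
$F_5$ & even & $(t-5)(t-1)(t+7)$ & 128 & $52,12,2,6$\\
\hline
$F_6$ & even & $(t-1)(t+3)$ & 32 & $14,2,2$\\
\hline
$F_7$ & even & $V=(t-5)(t-1)(t+3)(t+11)$ & 1024 & $216,264,96,48,24$\\
 & odd & $U=(t-7)(t-3)(t+1)(t+9)$ & 1536 & $-168,120,48,0,24$\\
\hline
$F_8$ & even & $(61t+127)V$ & 61440 & $120\cdot(2510,1170,736,368,123,61)$\\
 & odd & $101(t+5)U$ & 61440 & $120\cdot(1010,1010,404,404,101,101)$\\
\hline
\end{tabular}
\caption{The functions $F_1,\ldots,F_8$ and their Krawtchouk expansions.}\label{tbl:poly}
\end{table}

\begin{table}[ht]
\centering\small
$\begin{array}{|c|rrrrrrrrr|}
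\hline
w&0&2&4&6&8&10&12&14&16\\
\hline
F_1&15&5&1&0&0&0&0&1&5\\
F_2&26&11&3&0&0&1&1&-2&-10\\
F_3&42&18&5&0&0&2&3&0&-10\\
F_4&28&18&10&4&0&-2&-2&0&4\\
F_5&36&15&4&0&0&1&0&-6&-20\\
F_6&10&6&3&1&0&0&1&3&6\\
F_7&105&36&7.5&0&0&0&-1.5&0&15\\
F_8&2037&552&84.5&0&0&0&7.5&0&-197\\
\hline\hline
w&1&3&5&7&9&11&13&15&17\\
\hline
F_1&5&1&0&0&0&0&1&5&15\\
F_2&20&8&2&0&0&0&-2&-8&-20\\
F_3&45&20&6&0&-1&0&0&-4&-15\\
F_4&15&8&3&0&-1&0&3&8&15\\
F_7&24&5&0&0&0&-1&0&10&40\\
F_8&1212&202&0&0&0&0&0&-202&-1212\\
\hline
\end{array}$
\caption{The values of $F_1,\ldots,F_8$.}\label{tbl:values}
\end{table}

\begin{example}
The identities (\ref{eq:F8}) and (\ref{eq:F7}) use only $d_9\ge5$ and $d_8\ge6$, so they can be tested on a linear decomposition. Let level $9$ be the $[17,9,5]$ quadratic residue code and let level $8$ be its even sub-code. The code has $34,68,68,85,85,68,68,34$ words of weights $5,\ldots,12$, and one word each of weights $0$ and $17$. The dual of the even sub-code has the same weight distribution, and the dual of the code is the even part of that dual. Then (\ref{eq:F8}) reads $2037+7.5\cdot34-1212=1760-20\cdot34$, and (\ref{eq:F7}) reads $-68+40=13-41$.
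\end{example}

\end{document}
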